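\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\chr}{char}

\begin{document}

\begin{center}
{\bf NOETHER'S PROBLEM FOR $p$-GROUPS WITH AN\\
ELEMENTARY ABELIAN MAXIMAL SUBGROUP}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
{\bf Abstract.} For a field $K$ and a finite group $G$, let $K(G)$ be the field of
invariants of the regular representation. Noether's problem is to decide whether
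$K(G)$ is rational over $K$. Let $p$ be an odd prime. Kang proved rationality for the
non-abelian groups of exponent $p$ and order $p^3$ or $p^4$ when
$[K(\zeta_p):K]\le 2$. We show that for $p\le 7$ no hypothesis on $K$ is needed, and
that in both situations $K(G)$ is rational for every $p$-group with an elementary
abelian subgroup of index $p$, whatever its order. For this class of groups the
condition ``$[K(\zeta_p):K]\le 2$ or $p\le 7$'' is best possible. For Kang's groups,
$\Q(G)$ is not stably rational when $p$ is large. The main tool is a necessary and
sufficient condition for $K(A\rtimes Q)$ to be rational over $K(Q)$.

\section{Introduction}

Let $K$ be a field and $G$ a finite group. The rule $g\cdot x(h)=x(gh)$ defines an
action of $G$ on the rational function field $K(x(g):g\in G)$, whose fixed field is
written $K(G)$. Noether's problem is the question whether $K(G)$ is rational, that is,
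purely transcendental, over $K$.

For abelian groups the problem was settled by Lenstra \cite{Le1}, after work of
Masuda, Swan, Voskresenskii, Endo and Miyata. The answer depends on ideal classes in
cyclotomic fields; for instance, $\Q(C_{47})$ is not rational \cite{Sw}. If $G$ is a
$p$-group and $\chr K=p$, then $K(G)$ is rational by Kuniyoshi's theorem \cite{Ku}. In
other characteristics, most results on non-abelian $p$-groups of odd order require
roots of unity in $K$. Here are two of them.

\begin{theorem}[Chu and Kang \cite{CK}]
If $G$ is a $p$-group of order at most $p^4$ and of exponent $q$, and $\zeta_q\in K$,
then $K(G)$ is rational over $K$.
\end{theorem}

\begin{theorem}[Kang \cite{Ka2}]
Suppose that $G$ has exponent $q$ and an abelian normal subgroup with cyclic quotient
of order $n$. If $\Z[\zeta_n]$ has class number one and $\zeta_q\in K$, then $K(G)$ is
rational over $K$.
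\end{theorem}

Under similar assumptions on $K$, Michailov \cite{Mi} treats further $p$-groups with an
abelian subgroup of index $p$, and Kang and Zhou \cite{KZ} give a sufficient condition,
in terms of principal ideals, for semi-direct products of two cyclic groups. For fields
which need not contain $\zeta_p$, the closest earlier result known to us is the
following.

\begin{theorem}[{Kang \cite[Theorems 1.9 and 1.11]{Ka1}}]\label{kang}
Let $p$ be an odd prime.

{\rm (1)} If $G$ is non-abelian of exponent $p$ and of order $p^3$ or $p^4$, and
$[K(\zeta_p):K]\le2$, then $K(G)$ is rational over $K$.

{\rm (2)} If $G=A\rtimes C_{p^m}$ with $A$ an elementary abelian $p$-group, then $K(G)$
is retract rational over $K$, for every field $K$.
\end{theorem}

Retract rationality is a weaker property than stable rationality. What happens in (1)
without the hypothesis on $K$ is left open in \cite{Ka1}. The groups in (1) all have an
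elementary abelian subgroup of index $p$, and our main theorem deals with all
$p$-groups having this property.

\begin{theorem}\label{main}
Let $p$ be an odd prime, $K$ a field with $\chr K\ne p$, and $d=[K(\zeta_p):K]$. Let
$G$ be a $p$-group with an elementary abelian subgroup of index $p$.

{\rm (1)} If $d\le 2$ or $p\le 7$, then $K(G)$ is rational over $K$.

{\rm (2)} Suppose that $d\ge3$, $p\ge 11$ and $\zeta_{p^2}\notin K(\zeta_p)$. If $G/G'$
has exponent $p^2$, then $K(G)$ is not stably rational over $K$.
\end{theorem}

Part (2) applies to the subfield of index $d$ in $\Q(\zeta_p)$ and the non-abelian
group $(C_p\times C_p)\rtimes C_{p^2}$ of order $p^4$. Thus the set of pairs $(p,d)$ in
(1) cannot be enlarged. When $G/G'$ has exponent $p$, we can say more with the help of
the following ideals.

\begin{defn}\label{ideals}
Let $d\mid p-1$. For $j\ge0$, let $\fP_j$ be a prime ideal of $\Z[\zeta_{dp^j}]$ above
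$p$. These primes are conjugate, so the principality of a given power of $\fP_j$ does
not depend on the choice. For $j\ge1$ put
\[
\nu_j=\begin{cases}
1 & \text{if } d=1,2,\\
\phi(p^j)/4 & \text{if } d=4,\\
\phi(p^j)/6 & \text{if } d=3,6,\\
\phi(p^j) & \text{otherwise.}
\end{cases}
\]
\end{defn}

Observe that $\nu_1=1$ exactly when $d\le2$ or $p\le7$. The ring $\Z[\zeta_d]$ has
class number one, and so $\fP_0$ is principal, if $d\le22$ or $p\le 43$ \cite{MM}.

\begin{theorem}\label{expp}
Let $p$, $K$, $d$, $G$ be as in Theorem \ref{main}. Assume that $G/G'$ is elementary
abelian of order $p^r$, and let $|G'|=p^k$.

{\rm (1)} If $\fP_0^r$ and $\fP_1^k$ are principal, then $K(G)$ is rational over $K$.
This is the case when $\fP_0$ is principal and $\nu_1\mid k$.

{\rm (2)} If $K(G)$ is stably rational over $K$, then $\fP_0^r$ is principal.
\end{theorem}

For example, (1) applies when $p=13$, $d\mid 6$ and $k=2$. It applies to every $K$ when
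$p\le 43$ and $p-1$ divides $k$. For the groups of Theorem \ref{kang}(1), the hypothesis
on $K$ turns out to be superfluous for small $p$, but not in general.

\begin{coro}\label{cor}
Let $p$ be an odd prime and $G$ a non-abelian group, either of order $p^3$, or of order
$p^4$ and exponent $p$.

{\rm (1)} If $p\le7$, then $K(G)$ is rational over $K$ for every field $K$.

{\rm (2)} If $p>640$, or if $|G|=47^3$, then $\Q(G)$ is not stably rational over $\Q$.
\end{coro}

When $d\le2$, the retract rationality in Theorem \ref{kang}(2) can be improved to
rationality, and other groups can be included.

\begin{theorem}\label{semi}
Let $p$ be an odd prime and $K$ a field with $\chr K\neq p$ and $[K(\zeta_p):K]\le2$.
Let $G=A\rtimes C_{p^m}$, where $A$ is an abelian $p$-group of exponent $q$. Assume that
$A$ is cyclic or that $\zeta_q\in K(\zeta_p)$; the latter holds if $A$ is elementary
abelian. Then $K(G)$ is rational over $K$.
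\end{theorem}

All the rationality statements above come from one criterion. If $Q=G/A$, we regard
$K(Q)$ as a subfield of $K(G)$ by means of the coset sums $y_h=\sum_{g\in h}x(g)$,
$h\in Q$.

\begin{theorem}\label{crit}
Let $p$ be an odd prime, $\chr K\ne p$ and $d=[K(\zeta_p):K]$. Let $G=A\rtimes Q$, where
$A\ne1$ is an abelian $p$-group of exponent $q$ and the image of $Q$ in $\Aut(A)$ is a
$p$-group. Put $L=K(\zeta_q)$ and $X=\Hom(A,L^\times)$. Assume that the image $\pi$ of
$\Gal(L/K)\times Q$ in $\Aut(X)$ is cyclic, and let $\sigma$, of order $p^m$, generate
its Sylow $p$-subgroup. For $0\le j\le m$, let $X^{(j)}$ be the subgroup fixed by
$\sigma^{p^j}$, let $X^{(-1)}$ be trivial, and write $[X^{(j)}:X^{(j-1)}]=p^{n_j}$. The
following are equivalent.

{\rm (i)} $K(G)$ is rational over $K(Q)$.

{\rm (ii)} $K(G)$ is stably rational over $K(Q)$.

{\rm (iii)} $\fP_j^{n_j}$ is principal for $0\le j\le m$.
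\end{theorem}

The case $Q=1$ is contained in \cite{Le1}. Condition (iii) is made explicit by the next
theorem, which belongs to genus theory; for $d=p-1$ and $n=1$, compare Lenstra's study
of $\Q(C_{p^m})$ in \cite{Le2}.

\begin{theorem}\label{order}
Let $j\ge1$. If $\fP_j^n$ is principal, then $\nu_j\mid n$. If $\fP_0$ is principal,
then the ideal class of $\fP_j$ has order exactly $\nu_j$.
\end{theorem}

These results do not classify the groups of exponent $p$ completely. In Theorem
\ref{expp} we do not decide the case where $\fP_0^r$ is principal and $\fP_1^k$ is not.
The first such case over $\Q$ is the non-abelian group of order $11^3$ and exponent
$11$. Theorems \ref{crit} and \ref{order} show that there $\Q(G)$ is not stably rational
over $\Q(G/A)$ for any maximal subgroup $A$, but its rationality over $\Q$ remains open.

As in \cite{Ka1}, we adjoin roots of unity and take the invariants of $A$, which leaves a
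multiplicative action of a cyclic group. We then regard the result as a torus over
$K(Q)$, as is done in \cite{KZ} in the presence of roots of unity. We use one variable
for \emph{every} non-trivial character of $A$. With this choice the character lattice is
a sum of projective modules over quotients of $\pi$, although $p$ may divide $|\pi|$, and
the method of Endo--Miyata and Lenstra applies to it. The negative results use Swan's
argument with unit groups \cite{Sw}.

Section 2 recalls what is needed about multiplicative actions, and Section 3 contains
four lemmas. Theorem \ref{order} is proved in Section 4, and Theorems \ref{semi} and
\ref{crit} in Section 5. The remaining statements are proved in Section 6.

\medskip
Notations and terminology. An extension $E/K$ is stably rational if some rational
extension of $E$ is rational over $K$. We write $C_n$ for the cyclic group of order $n$,
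$G'$ for the commutator subgroup of $G$, $\zeta_n$ for a primitive $n$-th root of unity,
$\phi$ for Euler's function and $\Phi_n$ for the $n$-th cyclotomic polynomial. The ring
of $\ell$-adic integers is $\Z_\ell$. From now on $p$ is an odd prime and
$\chr K\ne p$, unless the contrary is stated.

\section{Multiplicative actions of cyclic groups}

Let $\pi$ be a finite group. A $\pi$-lattice is a $\Z[\pi]$-module which is free of
finite rank over $\Z$. It is a permutation lattice if $\pi$ permutes some basis,
invertible if it is a direct summand of a permutation lattice, and coflabby if its first
cohomology group vanishes for every subgroup of $\pi$. Invertible lattices are coflabby.
By Shapiro's lemma, $\Ext^1_\pi(P,M)=0$ when $P$ is permutation and $M$ is coflabby.

Throughout this section $\pi$ acts faithfully on a field $l$. For a $\pi$-lattice $M$,
let $l(M)$ be the quotient field of the group algebra $l[M]$, with $\pi$ acting on both
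$l$ and $M$. We write $l(M)\simeq l(N)$ if there is a $\pi$-equivariant isomorphism over
$l$. This implies $l(M\oplus N')\simeq l(N\oplus N')$ for every lattice $N'$.

\begin{theorem}[{\cite[Theorem 1]{HK}}]\label{noname}
Let a finite group $\Gamma$ act on a rational function field $F(x_1,\dots,x_n)$. Suppose
that $\Gamma$ preserves $F$, acts faithfully on $F$, and sends each $x_i$ to a polynomial
of degree one over $F$. Then $F(x_1,\dots,x_n)^\Gamma$ is rational over $F^\Gamma$.
\end{theorem}

\begin{theorem}\label{known}
{\rm (1) \cite[Proposition 1.5]{Le1}} If $0\to M_1\to M_2\to N\to0$ is an exact sequence
of $\pi$-lattices with $N$ invertible, then $l(M_2)\simeq l(M_1\oplus N)$.

{\rm (2) \cite[Theorem 1.7]{Le1}} The field $l(M)^\pi$ is stably rational over $l^\pi$ if
and only if there is an exact sequence $0\to M\to P'\to P''\to0$ with $P'$ and $P''$
permutation lattices.

{\rm (3) \cite[Theorem 1.5]{EM2}} If $\pi$ is cyclic, every coflabby $\pi$-lattice is
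invertible.
\end{theorem}

Now let $\pi=\langle\rho\rangle$ be cyclic. For $e$ dividing $|\pi|$, let
$\eps_e\in\Q[\pi]$ be the idempotent belonging to the characters of order $e$. For a
lattice $M$, the subgroup $\eps_eM$ of $\Q\otimes M$ is a torsion-free module over
$\eps_e\Z[\pi]\cong\Z[\zeta_e]$. It is determined up to isomorphism by its rank and its
Steinitz class, and it is free if $M$ is a permutation lattice.

\begin{defn}
A $\pi$-lattice is \emph{special} if it is a direct sum of lattices, each of which is
projective over the integral group ring of some quotient group of $\pi$.
\end{defn}

Permutation lattices are special. The next result goes back to Endo and Miyata
\cite{EM1} and Lenstra \cite[Section 2]{Le1}; we include a short version of the argument.

\begin{prop}\label{split}
If $\pi$ is cyclic and $M$ is special, then $l(M)\simeq l(\bigoplus_e\eps_eM)$.
\end{prop}

\begin{proof}
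We may assume that $M$ is projective over $\Z[T]/(T^f-1)$, where $f$ divides $|\pi|$ and
$T$ acts as $\rho$. Let $D(e)$ be the set of divisors of $e$. For $S\subset D(f)$, put
$\Phi_S=\prod_{e\in S}\Phi_e$ and $M_S=M/\Phi_S(\rho)M$. Since $M$ is projective, $M_S$
is a lattice, $M_{\{e\}}\cong\eps_eM$, and $M_{D(e)}$ is invertible. Moreover, for
disjoint $S$ and $S'$ there is an exact sequence
\[
0\to M_S\to M_{S\cup S'}\to M_{S'}\to0 .
\]
Attach to each partition of $D(f)$ the field $l(\bigoplus_S M_S)$, where $S$ runs over
the blocks. By Theorem \ref{known}(1), this field does not change when $D(e)$ is cut out
of a block containing it and made into a block of its own.

We claim that, if all proper divisors of $e$ are one-element blocks, then cutting $\{e\}$
out of its block $S$ does not change the field. Use induction on $e$. Add the proper
divisors of $e$ to $S$ one at a time, in decreasing order; each step is the reverse of a
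cut allowed by the induction hypothesis. Next cut out $D(e)$. Finally cut the proper
divisors out of $D(e)$ in increasing order, again by the induction hypothesis. This
proves the claim.

Starting from the single block $D(f)$, cut out all its elements in increasing order.
\end{proof}

\section{Generalities}

In the first two lemmas, $\pi=\pi_1\times\langle\sigma\rangle$, where $\pi_1$ is cyclic
of order $d\mid p-1$ and $\sigma$ has order $p^m$. We fix an injective character
$\omega:\pi_1\to\Z_p^\times$ and a $\pi$-module $X$ of $p$-power order on which $\pi_1$
acts through $\omega$. For any $\pi$-module $N$ and $0\le j\le m$, let $N^{(j)}$ be the
submodule fixed by $\sigma^{p^j}$, and put $N^{(-1)}=0$. Write
$[X^{(j)}:X^{(j-1)}]=p^{n_j}$.

Every composition factor of $X$ is $\Z/p$, with $\sigma$ acting trivially and $\pi_1$
acting through $\omega$. We take for $\fP_j$ the prime of
$\eps_{dp^j}\Z[\pi]\cong\Z[\zeta_{dp^j}]$ with this residue module.

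\begin{lemma}\label{index}
Let $0\to M\to P\to X\to0$ be exact, with $P$ a permutation lattice and $M$ coflabby. Let
$e=d'p^j$, where $d'\mid d$ and $0\le j\le m$. Then $\eps_eM^{(j)}$ is free if $d'<d$,
and its Steinitz class is that of $\fP_j^{n_j}$ if $d'=d$.

In particular, if $M\oplus P''\cong P'$ for some permutation lattices $P'$ and $P''$,
then all the ideals $\fP_j^{n_j}$ are principal.
\end{lemma}

\begin{proof}
Since $M$ is coflabby, $0\to M^{(i)}\to P^{(i)}\to X^{(i)}\to0$ is exact for every $i$.
The lattice $P^{(j)}$ is permutation, with a basis of orbit sums, so $\eps_eP^{(j)}$ is
free. The quotient $\eps_eP^{(j)}/\eps_eM^{(j)}$ is the quotient of $X^{(j)}$ by the
image of
\[
Z=\{v\in P^{(j)}:\eps_ev=0\}.
\]

To find this image, tensor with $\Z_p$ and decompose according to the characters
$\pi_1\to\Z_p^\times$. Only the $\omega$-component can map non-trivially to $X$. If
$d'<d$, then $\eps_e$ kills this component, because $\omega$ has order $d$. So $Z$ maps
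onto $X^{(j)}$, and $\eps_eM^{(j)}=\eps_eP^{(j)}$.

If $d'=d$, the $\omega$-component of $\Z_p\otimes Z$ is that of $\Z_p\otimes P^{(j-1)}$.
So the image of $Z$ is $X^{(j-1)}$, and
\[
\eps_eP^{(j)}/\eps_eM^{(j)}\cong X^{(j)}/X^{(j-1)}.
\]
This module has $n_j$ composition factors, all equal to $\Z[\zeta_e]/\fP_j$, which gives
the Steinitz class. For the last assertion, apply the additive functor
$N\mapsto\eps_eN^{(j)}$ to $M\oplus P''\cong P'$.
\end{proof}

Let $P(X)$ be the permutation lattice whose basis is the set of non-zero elements of $X$,
and let $M(X)$ be the kernel of the natural map $P(X)\to X$.

\begin{lemma}\label{special}
The lattice $M(X)$ is coflabby and special. For $e=d'p^j$ as above, $\eps_eM(X)$ is free
if $d'<d$, and its Steinitz class is that of $\fP_j^{n_j}$ if $d'=d$.
\end{lemma}

\begin{proof}
Write $M=M(X)$ and $P=P(X)$.

Step 1. For each subgroup $\pi'$, the map $P^{\pi'}\to X^{\pi'}$ is onto, because a
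non-zero fixed element of $X$ is the image of a fixed basis vector. As $H^1(\pi',P)=0$,
the lattice $M$ is coflabby. By Theorem \ref{known}(3) it is invertible.

Step 2. We show that $\Z_\ell\otimes M\cong\Z_\ell\otimes P$ for every prime $\ell$. For
$\ell\ne p$ the inclusion is an isomorphism. For $\ell=p$, fix a character of $\pi_1$ and
consider the corresponding components of $\Z_p\otimes M$ and $\Z_p\otimes P$. Both are
direct summands of permutation $\Z_p[\langle\sigma\rangle]$-modules. The transitive
permutation modules $\Z_p[T]/(T^{p^i}-1)$ are local rings, hence indecomposable. By the
Krull--Schmidt theorem, both components are permutation modules. They span the same
representation over $\Q_p$. The characters of the modules $\Q_p[T]/(T^{p^i}-1)$ are
linearly independent, so the two components are isomorphic.

Step 3. Choose a $\pi$-homomorphism $M\to P$ which, for each prime $\ell$ dividing
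$p|\pi|$, is congruent modulo $\ell$ to an isomorphism from Step 2. It identifies $M$
with a sublattice $N\subset P$ of finite index prime to $|\pi|$.

Write $P=P_1\oplus P_2$, where $P_2=\Z[\bar\pi]$ for a quotient $\bar\pi$ of $\pi$. Let
$N_1=N\cap P_1$, and let $N_2$ be the projection of $N$ to $P_2$. Each $N_i$ has index
prime to $|\pi|$ in $P_i$. The sequence $0\to N_1\to N\to N_2\to0$ splits at the primes
dividing $|\pi|$. Since $|\pi|$ kills $\Ext^1_\pi(N_2,N_1)$, it splits. The
$\Z[\bar\pi]$-lattice $N_2$ is free at the primes dividing $|\pi|$, and at the other
primes every lattice is projective. Hence $N_2$ is projective. By induction on the number
of orbits in the basis of $P$, the lattice $N\cong M$ is special.

Step 4. Let $N_0$ be projective over $\Z[\bar\pi]$, and let $H$ be the image of
$\langle\sigma^{p^j}\rangle$ in $\bar\pi$. Then $N_0^{(j)}=(\sum_{h\in H}h)N_0$. Since
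$\sigma^{p^j}\eps_e=\eps_e$, we get $\eps_eN_0^{(j)}=|H|\,\eps_eN_0$. By Step 3,
therefore, $\eps_eM\cong\eps_eM^{(j)}$. Now apply Lemma \ref{index}.
\end{proof}

The next lemma will let us replace certain non-split extensions by split ones.

\begin{lemma}\label{twist}
Let $A$ be an abelian normal $p$-subgroup of a finite group $G$, and let $Q=G/A$. Let
$\Omega$ be a separable closure of $F=K(y_h:h\in Q)$, and put
$\Gamma=\Gal(\Omega/K(Q))$. If the projection $\Gamma\to Q$ lifts to a continuous
homomorphism $\lambda:\Gamma\to G$, then $K(G)$ and $K(A\rtimes Q)$ are isomorphic over
$K(Q)$.
\end{lemma}

\begin{proof}
The regular representation of $G$ is the direct sum of $\bigoplus_hKy_h$ and the kernel
$W$ of $\sum_{a\in A}a$. So $K(G)=F(W)^G$, where $F(W)$ is the rational function field
on a basis of $W$.

Let $A$ act on $\Omega(W)$ through $W$. Let $\gamma\in\Gamma$ act as $\gamma$ on $\Omega$
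and as $\lambda(\gamma)$ on $W$; this action normalizes that of $A$. The subgroup
$\Gal(\Omega/F)$ is sent into $A$ by $\lambda$. So it acts on $\Omega(W)^A$ through the
coefficients only, with fixed field $F(W)^A$. Therefore
\[
K(G)=(\Omega(W)^A)^\Gamma .
\]

Now $\Omega\otimes W=\bigoplus_\chi V_\chi$, where $\chi$ runs over the non-trivial
characters $A\to\Omega^\times$, and each eigenspace $V_\chi$ has dimension $|Q|$. We have
$\gamma V_\chi=V_{\gamma\chi}$, where the action of $\Gamma$ on the characters depends
only on the $Q$-module $A$. By Galois descent, $V_\chi$ has a basis fixed by the
stabilizer of $\chi$. Choose such a basis for one $\chi$ in each orbit and translate it.
This gives a basis $v(\chi,i)$, $1\le i\le|Q|$, of $\Omega\otimes W$ with
\[
a\cdot v(\chi,i)=\chi(a)v(\chi,i),\qquad \gamma\cdot v(\chi,i)=v(\gamma\chi,i).
\]
These formulae depend only on the $Q$-module $A$. The group $A\rtimes Q$ also satisfies
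the hypothesis, so it has the same fixed field.
\end{proof}

Finally, Swan's argument in \cite{Sw} adapts to non-abelian groups as follows.

\begin{lemma}\label{units}
Let $G$ be a $p$-group, $q$ the exponent of $G/G'$, $L=K(\zeta_q)$ and $\pi=\Gal(L/K)$.
If $K(G)$ is stably rational over $K$, there is an exact sequence
\[
0\to M\to P\to\Hom(G,L^\times)\to0
\]
with $M$ and $P$ permutation $\pi$-lattices.
\end{lemma}

\begin{proof}
Let $S$ be the polynomial ring over $K$ in the $x(g)$ and finitely many further variables
fixed by $G$, so many that $R=S^G$ has a rational quotient field $K(t_1,\dots,t_n)$. The
finitely generated algebras $R$ and $R'=K[t_1,\dots,t_n]$ have the same quotient field.
So $R[1/f]=R'[1/f']$ for some non-zero $f\in R$ and $f'\in R'$. After changing $f'$, we
may multiply $f$ by any non-zero element of $R$. For $\chi\in\Hom(G,L^\times)$ put
$z_\chi=\sum_g\chi(g)^{-1}x(g)$. Then $\prod_\chi z_\chi^q\in R$, and we arrange that it
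divides $f$.

Let $U$ be the unit group of $L\otimes_KS[1/f]$. The group $U/L^\times$ is free on the
prime factors of $f$ over $L$, which are permuted by $G\times\pi$. Hence
$P=(U/L^\times)^G$ is a permutation $\pi$-lattice. Sending $u$ to the character
$g\mapsto g(u)/u$ defines a $\pi$-map $P\to\Hom(G,L^\times)$. It is onto, because
$z_\chi$ goes to $\chi$. Its kernel is $M=U^G/L^\times$. Since $U^G$ is the unit group of
$L[t_1,\dots,t_n][1/f']$, this is a permutation lattice too.
\end{proof}

\section{Proof of Theorem \ref{order}}

If $d\le2$, then $\fP_j$ is generated by $1-\zeta_{p^j}$. Assume $d\ge3$, and put
\[
E=\Q(\zeta_{dp^j}),\quad E_0=\Q(\zeta_d),\quad f=[E:E_0]=\phi(p^j),\quad
w=\operatorname{lcm}(2,d).
\]
Let $s$ generate $\Gal(E/E_0)$. The prime $p$ splits in $E_0$ into $\phi(d)$ primes of
degree one, each totally ramified in $E$. Thus $s$ fixes every prime of $E$ above $p$ and
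acts trivially on its residue field. Also, $\fP_j$ differs from its complex conjugate
$\overline{\fP}_j$. We choose $\fP_0$ below $\fP_j$.

\medskip
Step 1. Suppose $\fP_j^n=(\beta)$, and put $\gamma=\beta/\bar\beta$. Then $\gamma$ has
valuation $n$ at $\fP_j$. The element $s(\gamma)/\gamma$ is a unit all of whose
conjugates have absolute value $1$. By Kronecker's theorem it is a root of unity, so it
lies in $\langle\zeta_w\rangle\times\langle\zeta_{p^j}\rangle$. The map
$\xi\mapsto s(\xi)/\xi$ is bijective on $\langle\zeta_{p^j}\rangle$. After multiplying
$\gamma$ by a root of unity, we may therefore assume that
\[
s(\gamma)=\eta\gamma,\qquad\eta^w=1 .
\]
Then $\gamma^w\in E_0$, and its valuation $wn$ at $\fP_j$ is divisible by $f$. For
$d=3,4,6$, this says that $\nu_j\mid n$.

For the other values of $d$ we have $\phi(d)>2$. So there is a prime $\mathfrak Q$ above
$p$ different from $\fP_j$ and $\overline{\fP}_j$. Since $\gamma$ is a unit at
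$\mathfrak Q$, we get $\eta\equiv1\pmod{\mathfrak Q}$. As $p\nmid w$, this forces
$\eta=1$. Hence $\gamma\in E_0$, and $\nu_j=f$ divides $n$.

\medskip
Step 2. Suppose that $\fP_0$ is principal. Then so is $\fP_j^f$, which finishes the proof
when $\phi(d)>2$.

Let $d=3,4$ or $6$. Then $E_0$ is imaginary quadratic of class number $h(E_0)=1$, with
unit group $U_0=\langle\zeta_w\rangle$. Only the two primes above $p$ ramify in $E/E_0$.
By Chevalley's formula \cite[Chapter 13, Lemma 4.1]{La}, the number of ideal classes of
$E$ fixed by $s$ is
\[
\frac{h(E_0)\prod_ve_v}{[E:E_0]\,[U_0:U_0\cap N_{E/E_0}E^\times]}
=\frac{f}{[U_0:U_0\cap N_{E/E_0}E^\times]},
\]
where the $e_v$ are the ramification indices. Suppose that $\eta\in U_0$ is the norm of
$x\in E^\times$. Then $x$ is a unit at $\fP_j$, and $\eta\equiv x^f\equiv1\pmod{\fP_j}$
because $p-1$ divides $f$. So $\eta=1$. The group of fixed classes therefore has order
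$f/w=\nu_j$. It contains the class of $\fP_j$, so $\fP_j^{\nu_j}$ is principal.
\hfill$\square$

\section{Proof of Theorems \ref{semi} and \ref{crit}}

\begin{proof}[Proof of Theorem \ref{crit}]
Step 1. Put $\Delta=\Gal(L/K)$. Let $G\times\Delta$ act on $L(x(g):g\in G)$, with $G$
fixing $L$ and $\Delta$ fixing the variables. The fixed field is $K(G)$. For $h\in Q$ and
$1\ne\chi\in X$, put
\[
y_h=\sum_{a\in A}x(ah),\qquad z_\chi=\sum_{a\in A,\ h\in Q}\chi(a)^{-1}x(ah).
\]
For $a\in A$, $g\in Q$ and $\tau\in\Delta$ we have
\begin{align*}
a&:\ y_h\mapsto y_h,\quad z_\chi\mapsto\chi(a)z_\chi,\\
g&:\ y_h\mapsto y_{gh},\quad z_\chi\mapsto z_{g\chi},\\
\tau&:\ y_h\mapsto y_h,\quad z_\chi\mapsto z_{\tau\chi},
\end{align*}
where $(g\chi)(a)=\chi(g^{-1}ag)$ and $\tau\chi=\tau\circ\chi$.

The $y_h$ have disjoint supports, and the $z_\chi$ are non-zero eigenvectors of $A$ for
distinct non-trivial characters. So all these linear forms are independent. Put
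$F=L(y_h:h\in Q)$. The group $G\times\Delta$ acts faithfully on
$F(z_\chi:\chi\neq1)$. By Theorem \ref{noname}, $K(G)$ is rational over the fixed field
of this action.

\medskip
Step 2. The monomials in the $z_\chi$ form the lattice $P(X)$, and those fixed by $A$
form $M(X)$. Since $M(X)$ has index $|A|$, the fixed field of $A$ is $F(M(X))$. Let $l$
be the subfield of $F$ fixed by the kernel of $\Delta\times Q\to\pi$. This kernel fixes
every $z_\chi$. The group $\pi$ acts faithfully on $l$, we have $l^\pi=K(Q)$, and
\begin{equation}\label{reduction}
K(G)\ \text{is rational over}\ F(M(X))^{\Delta\times Q}=l(M(X))^\pi .
\end{equation}

\medskip
Step 3. The group $\Delta$ is a subgroup of $(\Z/q)^\times$ and acts on $X$ by scalars.
Its part of order prime to $p$ has order $d$ and acts through an injective character
with values in $\Z_p^\times$. The image of $Q$ in $\pi$ is a $p$-group. Thus $\pi$ and
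$X$ satisfy the assumptions made at the beginning of Section 3.

Assume (iii). By Lemma \ref{special}, each $\eps_eM(X)$ is free. It has the same rank as
$\eps_eP(X)$, so the two are isomorphic. Proposition \ref{split}, applied to $M(X)$ and
to $P(X)$, gives $l(M(X))\simeq l(P(X))$. The field $l(P(X))^\pi$ is rational over
$l^\pi$ by Theorem \ref{noname}. Together with \eqref{reduction}, this proves (i).

Clearly (i) implies (ii). Assume (ii). By \eqref{reduction} and Theorem \ref{known}(2),
there is an exact sequence $0\to M(X)\to P'\to P''\to0$ with $P'$ and $P''$ permutation.
It splits, since $M(X)$ is coflabby. Now (iii) follows from Lemma \ref{index}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{semi}]
Since $d\le2$, every $\fP_j$ is principal. Theorem \ref{crit} with $Q=1$ shows that
$K(C_{p^m})$ is rational over $K$.

If $A\neq 1$, take $Q=C_{p^m}$. When $A$ is cyclic, $\Aut(X)$ is cyclic. When
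$\zeta_q\in K(\zeta_p)$, the group $\Gal(L/K)\times Q$ is cyclic. In both cases $\pi$ is
cyclic, so $K(G)$ is rational over $K(Q)$ by Theorem \ref{crit}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{expp}}

Let $A$ be an elementary abelian subgroup of index $p$ in $G$, and choose
$s\in G\setminus A$. Then $A$ is normal and $s^p\in A$. The map $b\mapsto bsb^{-1}s^{-1}$
is an endomorphism of $A$ with image $G'$. Note also that, by Theorem \ref{order},
\begin{equation}\label{small}
\fP_0\ \text{and}\ \fP_1\ \text{are principal if}\ d\le2\ \text{or}\ p\le7 .
\end{equation}

\medskip
{\bf Case 1.} $s^p\in G'$. Equivalently, $G/G'$ is elementary abelian.

\medskip
Step 1. We show that $K(G)\cong K(A\rtimes Q)$, where $Q=G/A$, by checking the hypothesis
of Lemma \ref{twist}. For the two non-abelian groups of order $p^3$, the corresponding
relation between embedding problems goes back to Brattstr\"om \cite{Br}.

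The obstruction to lifting $\Gamma\to Q$ lies in $H^2(\Gamma,A)$, which is killed by $p$.
So it suffices to construct a lift on the subgroup $\Gamma_1$ fixing $\zeta_p$, whose
index is prime to $p$.

Let $\bar s$ be the image of $s$ in $Q$, and let $\xi\in\Omega$ be a primitive $p^2$-th
root of unity. Put $u=\sum_{i=0}^{p-1}\xi^{-pi}y_{\bar s^i}$, and choose $v\in\Omega$
with $v^p=u$. An element $\gamma\in\Gamma_1$ with image $\bar s^n$ in $Q$ multiplies $u$
by $\xi^{pn}$. Hence
\[
\gamma(\xi^iv)=\xi^{ti+c}v\qquad(i\in\Z/p^2),
\]
where $t\equiv1$ and $c\equiv n\pmod p$. This gives a continuous homomorphism from
$\Gamma_1$ to the group $N$ of affine maps $i\mapsto ti+c$ of $\Z/p^2$ with
$t\equiv1\pmod p$.

The group $N$ is generated by $\alpha:i\mapsto i+1$ and $\beta:i\mapsto(1+p)i$, with
defining relations
\[
\alpha^{p^2}=\beta^p=1,\qquad\beta\alpha\beta^{-1}=\alpha^{1+p}.
\]
Since $s^p\in G'$, there is $b\in A$ with $bsb^{-1}=s^{1+p}$. So $\alpha\mapsto s$,
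$\beta\mapsto b$ defines a homomorphism $N\to G$. It sends the map $i\mapsto ti+c$ into
$s^cA$. The composite $\Gamma_1\to N\to G$ is the required lift.

\medskip
Step 2. We prove Theorem \ref{expp}(1). Suppose that $\fP_0^r$ and $\fP_1^k$ are
principal. Theorem \ref{crit}, applied to the abelian group $G/G'$ with trivial
complement, shows that $K(G/G')$ is rational over $K$. So we may assume $k\geq 1$. The
groups $G$ and $A\rtimes Q$ have the same $r$ and $k$, so by Step 1 we may also assume
$G=A\rtimes Q$.

Use the notation of Section 5. Here $\pi$ is cyclic of order $dp$, and $Y=X^{(0)}$ is the
character group of $A/G'$. The pair $(n_0,n_1)$ is $(r-1,k)$ for $X$ and $(r-1,0)$ for
$Y$. Write $P(X)=P(Y)\oplus P'$, with $P'$ a permutation lattice. By Lemma \ref{special},
and because $\fP_1^k$ is principal, the modules $\eps_eM(X)$ and
$\eps_e(M(Y)\oplus P')$ have the same Steinitz class for every $e$. They also have the
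same rank. By Proposition \ref{split},
\[
l(M(X))\simeq l(M(Y)\oplus P').
\]

By \eqref{reduction} and Theorem \ref{noname}, $K(G)$ is therefore isomorphic to a
rational extension of $l(M(Y))^\pi=F(M(Y))^{\Delta\times Q}$. So is $K(G/G')$, by
\eqref{reduction} applied to $G/G'=(A/G')\times Q$. Comparing transcendence degrees, we
see that $K(G)$ is isomorphic to a rational extension of $K(G/G')$. Hence it is rational
over $K$.

The second sentence of Theorem \ref{expp}(1) follows from Theorem \ref{order}. In view of
\eqref{small}, Theorem \ref{main}(1) is also proved in Case 1.

\medskip
Step 3. Suppose that $K(G)$ is stably rational over $K$. Apply Lemma \ref{index} to the
exact sequence of Lemma \ref{units}. Here $L=K(\zeta_p)$, $m=0$ and $n_0=r$. We conclude
that $\fP_0^r$ is principal, which is Theorem \ref{expp}(2).

\medskip
{\bf Case 2.} $s^p\notin G'$.

\medskip
Step 1. Choose a subgroup $A_1$ of index $p$ in $A$ which contains $G'$ but not $s^p$.
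Then
\[
G=A_1\rtimes\langle s\rangle,\qquad\langle s\rangle\cong C_{p^2},\qquad
G/G'\cong(A_1/G')\times C_{p^2}.
\]
Suppose that $d\le2$ or $p\le7$. Apply Theorem \ref{crit} to $C_{p^2}$ with trivial
complement and, if $A_1\ne1$, to $A_1\rtimes\langle s\rangle$. Since $s^p$ acts trivially
on $A_1$, in both applications $\pi$ is cyclic of order dividing $dp$. By \eqref{small},
$K(C_{p^2})$ is rational over $K$ and $K(G)$ is rational over $K(C_{p^2})$. This
completes the proof of Theorem \ref{main}(1).

\medskip
Step 2. Suppose that $\zeta_{p^2}\notin K(\zeta_p)$ and that $K(G)$ is stably rational
over $K$. In Lemma \ref{units} we now have $L=K(\zeta_{p^2})$, and $\pi$ is cyclic of
order $dp$. Its Sylow $p$-subgroup is generated by
$\sigma:\zeta_{p^2}\mapsto\zeta_{p^2}^{1+p}$. The characters in $X=\Hom(G,L^\times)$
fixed by $\sigma$ are those of order dividing $p$, and they form a subgroup of index $p$.
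Thus $n_1=1$, and $\fP_1$ is principal by Lemma \ref{index}. Theorem \ref{order} gives
$\nu_1=1$, that is, $d\le2$ or $p\le7$. This proves Theorem \ref{main}(2).
\hfill$\square$

\begin{proof}[Proof of Corollary \ref{cor}]
Both non-abelian groups of order $p^3$ contain $C_p\times C_p$, and every group of order
$p^4$ has an abelian subgroup of index $p$. So (1) follows from Theorem \ref{main}(1),
together with Kuniyoshi's theorem when $\chr K=p$.

For (2), note that $G/G'$ is elementary abelian of order $p^r$ with $r\le3$, and that
$d=p-1$. Suppose that $\Q(G)$ is stably rational. By Theorem \ref{expp}(2),
$\fP_0^r=(\beta)$ for some $\beta\in\Z[\zeta_{p-1}]$.

If $|G|=47^3$, then $r=2$. Following Swan, take norms to $\Q(\sqrt{-23})$. We find that
the square of a prime above $47$ in this field is principal. The class number is $3$, so
the prime itself is principal. This is impossible, since $x^2+23y^2=188$ has no solution
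in integers.

For $p>640$ we use heights, as in \cite{AD} and \cite{Pl}. The number $\beta/\bar\beta$
has absolute value $1$ at every infinite place, and its denominator is
$\overline{\fP}_0^{\,r}$. Its absolute logarithmic height is therefore
$r\log p/\phi(p-1)$. By the theorem of Amoroso and Dvornicich \cite{AD}, a non-zero
element of an abelian number field which is not a root of unity has height at least
$(\log5)/12$. With $n=p-1$, we obtain
\[
\phi(n)\le\frac{36}{\log5}\log p<22.4\log(n+1).
\]
If $640\le n<2310$, then $n$ has at most four distinct prime factors, so
$\phi(n)\ge8n/35$. If $n\ge2310$, we use $\phi(n)\ge n/(1+\log_2n)$. Each of these lower
bounds exceeds $22.4\log(n+1)$ at the left end of its range, and its ratio to
$\log(n+1)$ increases with $n$. This is a contradiction.
\end{proof}

\end{document}
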